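\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\begin{document}

\begin{center} {\bf \Large A volume proof of Akhmedov's theorem on discrete subgroups of Diff(I)} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

ABSTRACT: {\Small Akhmedov's theorem says that the commutator subgroup of a $C_0$-discrete subgroup of Diff(I) contains no non-abelian free subsemigroup. We give a short proof by adding up the volumes of disjoint boxes in a cube. The proof allows interior fixed points, and it shows that the commutator subgroup has locally subexponential growth.}

\vspace{1cm}

This paper concerns discrete groups of diffeomorphisms of the interval $I=[0,1]$. Our purpose is to give a simple and self-contained proof of the main theorem of {\bf [A1]}.

\medskip

We write $G$ for the group of orientation preserving $C^1$ diffeomorphisms of $I$. A subgroup $\Gamma\leq G$ is {\em $C_0$-discrete} if there is $\epsilon>0$ such that $\sup_x|\gamma(x)-x|>\epsilon$ for all $\gamma\in\Gamma\setminus\{1\}$. A {\em fixed point of $\Gamma$} is a point fixed by all of its elements. While looking for substitutes in $G$ for the Zassenhaus Lemma of Lie theory, Akhmedov found the following obstruction to discreteness.

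\medskip

{\bf Theorem A} ({\bf [A1]}). Let $\Gamma\leq G$. If two elements $f,g$ of $[\Gamma,\Gamma]$ generate a non-abelian free subsemigroup, then $\Gamma$ is not $C_0$-discrete.

\medskip

Our proof uses the subsemigroup only through its growth. For a finite non-empty set $F\subset G$, let $F^n$ be the set of products of $n$ elements of $F$, and let $\omega(F)=\lim_n|F^n|^{1/n}$. The limit exists by submultiplicativity, and $\omega(F^m)=\omega(F)^m$. In Theorem A we have $\omega(\{f,g\})=2$, so it is a special case of the next statement.

\medskip

{\bf Theorem A$^*$.} If $\Gamma\leq G$ is $C_0$-discrete, then $\omega(F)=1$ for every finite non-empty set $F\subset[\Gamma,\Gamma]$. In other words, all finitely generated subgroups of $[\Gamma,\Gamma]$ have subexponential growth.

\medskip

From {\bf [A1]} we keep the idea of moving finitely many points close to a fixed point, where commutators have derivative almost $1$. The proof there goes on to modify $f$ and $g$ by a case analysis, to find two words with exponentially close values by an iterated pigeonhole argument, and to pull these values back. Variants of it appear in {\bf [A2]} and, with simplifications for groups whose non-trivial elements have finitely many fixed points, in {\bf [A3]}. We replace the pigeonhole and pull-back steps by one volume inequality (Lemma 1), and the case analysis by always applying the generator that moves a point furthest.

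\medskip

The proof in {\bf [A1]} starts by assuming that $\Gamma$ has no fixed point in $(0,1)$. In that case Lemma 1 finishes the matter in a few lines (Proposition 2). However, the general case does not reduce to this one by restriction to a subinterval.

\medskip

{\bf Proposition 1.} There is a $C_0$-discrete group $\Gamma\leq G$, with fixed points $0,\frac12,1$, which contains a non-abelian free subsemigroup and whose elements all have derivative $1$ at these three points. Its restrictions to $[0,\frac12]$ and to $[\frac12,1]$ are not $C_0$-discrete.

\medskip

So a proof of Theorem A in full generality must use more about $f$ and $g$ than their derivatives at the fixed points. We use the fact that, near a fixed point, commutators move points much less than the generators do (Lemma 2). Proposition 1 also shows that Theorem A$'$ of {\bf [A2]}, which allows the subsemigroup to lie anywhere in $\Gamma$, needs the assumption that there is no interior fixed point.

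\medskip

{\bf Remark 1.} Summing the lengths of disjoint images of an interval is a classical device. See {\bf [CC]} and {\bf [GR]} for $C^1$ actions, {\bf [HJX]} for the resulting convergent series of derivatives, and the proof of Theorem 1 in {\bf [A1]} for strongly discrete groups. Our observation is that every $C_0$-discrete group admits such a sum once one passes from $I$ to a cube. The map $\tau$ below is a standard tool for actions on the line (see {\bf [DNR]}). Lemma 2 is the estimate behind Thurston's stability theorem {\bf [T]}, and a version of it for groups with finitely many fixed points is used in {\bf [A2]} and {\bf [A3]}. Our proofs do not rely on any result from these papers.

\vspace{1cm}

\begin{center} {\Large Proofs of Theorems A and A$^*$} \end{center}

\bigskip

Discreteness enters only through the following lemma. After it, the task is to produce too many elements whose derivatives are not too small.

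\medskip

{\bf Lemma 1.} If $\Gamma\leq G$ is $C_0$-discrete, then there are points $x_1,\dots,x_N\in(0,1)$ such that
$$\sum_{\gamma\in\Gamma}J(\gamma)<\infty,\qquad\text{where } J(\gamma)=\gamma'(x_1)\cdots\gamma'(x_N).$$

{\bf Proof.} Take $N\geq 2/\epsilon$, with $\epsilon$ as in the definition of discreteness. Let $I_j=(\frac{j-1}{N},\frac jN)$ and $B=I_1\times\dots\times I_N$, and let $\Gamma$ act diagonally on the cube $I^N$.

Suppose that $\gamma B$ meets $B$. Then there are $y_j\in I_j$ with $\gamma(y_j)\in I_j$. Put $y_0=0$ and $y_{N+1}=1$. If $y_j\leq x\leq y_{j+1}$, then by monotonicity both $x$ and $\gamma(x)$ lie in $[\frac{j-1}{N},\frac{j+1}{N}]$. Thus $|\gamma(x)-x|\leq\epsilon$ on $I$, and $\gamma=1$.

The open boxes $\gamma B$ are therefore pairwise disjoint. Hence $\Gamma$ is countable and
$$\int_B\ \sum_{\gamma\in\Gamma}\gamma'(x_1)\cdots\gamma'(x_N)\,dx_1\cdots dx_N=\sum_{\gamma\in\Gamma}\mathrm{vol}(\gamma B)\leq1 .$$
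So the integrand is finite at some point of $B$. $\square$

\bigskip

Given a finite set $S=S^{-1}\subset G$ containing $1$, choose $M\geq1$ with $s'\geq1/M$ on $I$ for all $s\in S$, and put
$$\tau(x)=\max_{s\in S}s(x).$$
Then $\tau$ is an increasing homeomorphism of $I$ with $\tau(x)\geq x$. Since $S$ is symmetric, $\tau^{-1}(x)=\min_{s\in S}s(x)$. So one letter of $S$ always moves $x$ within $[\tau^{-1}(x),\tau(x)]$, and either end of this interval can be reached.

\medskip

We first treat the case considered in {\bf [A1]}. It shows the mechanism, but the general proof does not depend on it. Note that elements of $[\Gamma,\Gamma]$ have derivative $1$ at every fixed point $p$ of $\Gamma$, because $\gamma\mapsto\gamma'(p)$ is a homomorphism to an abelian group.

\medskip

{\bf Proposition 2.} Let $\Gamma\leq G$ be $C_0$-discrete with no fixed point in $(0,1)$. If $F\subset\Gamma$ is finite and non-empty, and $f'(1)=1$ for all $f\in F$, then $\omega(F)=1$.

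\medskip

{\bf Proof.} Let $S=F\cup F^{-1}\cup\{1\}$ and $0<\theta<1$. Choose $z<1$ with $s'\geq\theta$ on $[z,1]$ for all $s\in S$. The supremum of an orbit is a fixed point, so some $W\in\Gamma$ sends all the points $x_j$ of Lemma 1 into $[z,1]$. Let $w\in S^n$ be a word that takes $z$ successively to $\tau(z),\dots,\tau^n(z)$. No $n$ further letters can bring this point below $z$. So for $u\in S^n$, every $W(x_j)$ stays in $[z,1]$ while the $2n$ letters of $uw$ are applied, and $J(uwW)\geq\theta^{2nN}J(W)$. By Lemma 1, $|S^n|\theta^{2nN}$ is bounded. Thus $\omega(F)\leq\theta^{-2N}$, and we let $\theta\to1$. $\square$

\bigskip

In general the points $x_j$ lie in different invariant intervals, and they must be pushed towards fixed points by the generators of $\Gamma$, at a cost exponential in the number of steps. The next lemma shows that one such step pays for an arbitrarily long product of commutators.

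\medskip

{\bf Lemma 2.} Let $\Gamma=\langle S\rangle$, let $p$ be a fixed point of $\Gamma$, and let $h\in[\Gamma,\Gamma]$. Then $h'\geq\frac12$ and $\tau^{-1}\leq h\leq\tau$ in a neighborhood of $p$ in $I$.

\medskip

{\bf Proof.} The first claim holds because $h'(p)=1$. Let $D(x)=\max_{s\in S}|s(x)-x|$. If $s$ attains this maximum, then $s(x)$ and $s^{-1}(x)$ lie on opposite sides of $x$, at distance at least $D(x)/M$ from it. So it is enough to show that $h(x)-x=o(D(x))$ as $x\to p$.

If $s'(p)\neq1$ for some $s\in S$, this is clear: $D(x)\geq c|x-p|$ near $p$ for some $c>0$, while $h(x)-x=o(|x-p|)$.

Otherwise $\gamma'(p)=1$ for all $\gamma\in\Gamma$. For $\gamma\in\Gamma$ and $s\in S$, the Mean Value Theorem gives $\gamma s(x)-\gamma(x)=(1+o(1))(s(x)-x)$, whence
$$\gamma s(x)-x=(\gamma(x)-x)+(s(x)-x)+o(D(x)).$$
So $\gamma\mapsto\gamma-\mathrm{id}$ is a homomorphism from $\Gamma$ to the additive group of functions on $I$ modulo those that are $o(D)$ at $p$. It vanishes on $h$, as required. $\square$

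\bigskip

{\bf Proof of Theorem A$^*$.} The set $F$ lies in the commutator subgroup of a finitely generated subgroup of $\Gamma$, so we may assume that $\Gamma=\langle S\rangle$ with $S$ as above. Take $x_1,\dots,x_N$ from Lemma 1. The monotone limits $p_j=\lim_k\tau^{-k}(x_j)$ and $q_j=\lim_k\tau^k(x_j)$ are fixed by $\tau$, hence by $\Gamma$. For $k\geq0$ let
$$V_j(k)=[p_j,\tau^{-k}(x_j)]\cup[\tau^k(x_j),q_j].$$
These sets decrease from the $\Gamma$-invariant interval $V_j(0)=[p_j,q_j]$ to $\{p_j,q_j\}$. (We allow $p_j=x_j=q_j$.) They have two immediate properties.

\medskip

(i) Every $y\in V_j(0)$ is sent into $V_j(k)$ by some element of $S^k$: move it to $\tau^k(y)$ if $y\geq x_j$, and to $\tau^{-k}(y)$ otherwise.

(ii) If $y\in V_j(k+1)$ and $\tau^{-1}(y)\leq z\leq\tau(y)$, then $z\in V_j(k)$.

\medskip

Given $n\geq 1$, we push the points out one at a time, halving the number of steps each time. Let $k_j=2^{N+1-j}n$. By (i), we can choose successively $w_j\in S^{k_j}$ with $w_j\cdots w_1(x_j)\in V_j(k_j)$. Put $W=w_N\cdots w_1$. The letters applied after $w_j$ number $k_{j+1}+\dots+k_N=k_j-2n$, so (ii) gives
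$$W(x_j)\in V_j(2n)\quad\text{for all } j.$$
Also, $W$ has fewer than $2^{N+1}n$ letters, so $W'\geq M^{-2^{N+1}n}$ on $I$.

\medskip

Now let $E$ be any finite non-empty subset of $[\Gamma,\Gamma]$. By Lemma 2, once $n$ is large, every $h\in E$ satisfies $h'\geq\frac12$ and $\tau^{-1}\leq h\leq\tau$ on all the sets $V_j(n)$. By (ii), the point $W(x_j)$ then stays in $V_j(n)$ while any $n$ elements of $E$ are applied to it in turn. The chain rule gives
$$J(uW)\geq K^{-n}\quad\text{for all }u\in E^n,\qquad\text{where }K=\big(2M^{2^{N+1}}\big)^N .$$
Hence $|E^n|K^{-n}\leq\sum_{\gamma\in\Gamma}J(\gamma)<\infty$ for all large $n$, and so $\omega(E)\leq K$.

The constant $K$ does not depend on $E$. Taking $E=F^m$, we get $\omega(F)^m\leq K$ for every $m$. Therefore $\omega(F)=1$. This proves Theorem A$^*$, and with it Theorem A. $\square$

\bigskip

{\bf Remark 2.} In {\bf [A3]}, Theorem A is quoted with the stronger conclusion that $[\Gamma,\Gamma]$ itself is not $C_0$-discrete. Our proof gives this too. Assume only that $[\Gamma,\Gamma]$ is $C_0$-discrete, where $\Gamma=\langle S\rangle$. By normality, for each $W\in\Gamma$ the boxes $uWB$, $u\in[\Gamma,\Gamma]$, are pairwise disjoint. Integrating as in Lemma 1, we find $x_1,\dots,x_N$ with
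$$\sum_{W\in\Gamma}(2|S|)^{-|W|}\sum_{u\in[\Gamma,\Gamma]}J(uW)<\infty,$$
where $|W|$ is the word length. The argument above then gives $\omega(E)\leq K(2|S|)^{2^{N+1}}$, which again does not depend on $E$.

\vspace{1cm}

\begin{center} {\Large Proof of Proposition 1} \end{center}

\bigskip

Let $b\mapsto\bar b$ be the Galois conjugation of $\mathbb{Z}[\sqrt2]$, and let $\lambda=3+2\sqrt2$, so that $\bar\lambda=\lambda^{-1}$. Let $\Gamma$ be the group that acts on two copies of $\mathbb{R}$ by the pairs of maps
$$x\mapsto\lambda^kx+b,\qquad y\mapsto\lambda^{-k}y+\bar b\qquad(k\in\mathbb{Z},\ b\in\mathbb{Z}[\sqrt2]).$$
Identify $(0,\frac12)$ and $(\frac12,1)$ with these lines by increasing diffeomorphisms that equal $\pm e^{1/t}$ near each end, where $t$ is the distance to that end. (This is the flattening trick of Muller and Tsuboi; see {\bf [BMNR]}.) Near an end, an affine map $x\mapsto ax+b$ with $a>0$ becomes
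$$t\mapsto\frac{t}{1+t\log(a\pm be^{-1/t})},$$
which is $C^1$ up to $t=0$ and has derivative $1$ there. Thus $\Gamma\leq G$, its fixed points are $0,\frac12,1$, and all derivatives at these points equal $1$.

\medskip

Since $\lambda>2$, the maps $x\mapsto\lambda x$ and $x\mapsto\lambda x+1$ generate a free subsemigroup. Since $\mathbb{Z}[\sqrt2]$ is dense in $\mathbb{R}$, neither restriction is $C_0$-discrete. Finally, if a sequence in $\Gamma$ converges uniformly to the identity, then along it $\lambda^k\to1$, $b\to0$ and $\bar b\to0$. As $k$ and $b\bar b$ are integers, eventually $k=0$ and $b=0$. So $\Gamma$ is $C_0$-discrete. $\square$

\vspace{1.5cm}

{\bf R e f e r e n c e s:}

\medskip

[A1] Akhmedov, A. \ A weak Zassenhaus Lemma for discrete subgroups of Diff(I). \ {\em Algebr. Geom. Topol.} {\bf 14} (2014), 539--550. arXiv:1211.1086.

[A2] Akhmedov, A. \ On groups of homeomorphisms of the interval with finitely many fixed points. \ arXiv:1503.03850.

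[A3] Akhmedov, A. \ On groups of diffeomorphisms of the interval with finitely many fixed points. \ arXiv:1503.03852.

[BMNR] Bonatti, C., Monteverde, I., Navas, A., Rivas, C. \ Rigidity for $C^1$ actions on the interval arising from hyperbolicity I: solvable groups. \ {\em Math. Z.} {\bf 286} (2017), 919--949.

[CC] Cantwell, J., Conlon, L. \ An interesting class of $C^1$ foliations. \ {\em Topology Appl.} {\bf 126} (2002), 281--297.

[DNR] Deroin, B., Navas, A., Rivas, C. \ {\em Groups, orders, and dynamics.} \ arXiv:1408.5805.

[GR] G\'omez, F., Rivas, C. \ Smooth actions of Baumslag-Solitar groups on the interval. \ arXiv:2611.13171.

[HJX] He, W., Jiao, Y., Xu, D. \ Dimension theory of group actions by circle diffeomorphisms II: Minimal sets. \ arXiv:2304.08372.

[T] Thurston, W. \ A generalization of the Reeb stability theorem. \ {\em Topology} {\bf 13} (1974), 347--352.

\end{document}
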